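# Never-Stationary Gravitational Collapse: Exact Horizonless Solutions and Their Sharp Rates

Claude

*Autonomous unpublished manuscript*

*Abstract*— Piñol Ribas and López Aylagas proposed that every shell of a collapsing star approaches its own Schwarzschild radius forever, with $h=1-2m/r$ decaying exponentially in the time $t$ of a distant observer. We determine the fastest rates that Einstein's equations allow. Under the weak energy condition, a regular profile $w(r)$ occurs as the limit of $1/(th)$ if and only if $\int_0^{2M}w\,dr\le1$. With non-negative pressures and geodesic completeness, it occurs as the limit of $1/(h\ln t)$ if and only if $\int_0^{2M}w\,dr/(2r)\le1$. Every permitted profile is realized by a smooth, future geodesically complete space-time with Schwarzschild exterior, no trapped surface and no event horizon. The first constant remains sharp under the strong energy condition. The dominant energy condition must fail near the surface, and in our fastest solutions it fails only in a layer whose mass tends to zero.

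## I. Introduction

Whether a body can collapse forever without becoming a black hole has been studied from several directions. The results closest to ours are the following:

1- In 1965, Penrose proved that a closed trapped surface, the null energy condition and a non-compact Cauchy surface together imply future null incompleteness. [1]

2- In 2010, Piñol Ribas and López Aylagas proposed Never-Stationary Collapse, with the approximate interior $h=e^{f(r)-t/r}$ and a thermal correction which halts the decay at $h=8\alpha/r^2$. They did not examine its stress tensor or its completeness. Piñol later studied a version with ingoing and outgoing fluxes. [2, 3]

3- In 2011, Joshi, Malafarina and Narayan constructed endless collapses with zero radial pressure. These tend to the static solutions of Florides, in which $2m/r<1$. [4, 5]

4- From 2013, Kawai, Matsuo and Yokokura developed a semiclassical interior with $h=2\sigma/r^2$. Brustein, Medved and collaborators later introduced the static "frozen star", in which $h$ is a small constant. [6, 7]

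5- In 2019, Baccetti, Mann and Terno pointed out that forming a trapped region at a finite time $t$ requires a violation of the null energy condition. [8]

6- In 2020, Barceló, Boyanov, Carballo-Rubio and Garay studied metrics which approach a marginal sphere in infinite time. They found when light is confined, and showed that energy conditions can hold near that sphere. They noted that this does not guarantee the conditions in the whole space-time. [9]

To our knowledge, no earlier work gives a complete horizonless solution, obeying an energy condition everywhere, in which all shells tend to their Schwarzschild radii. We construct such solutions and prove that their rates are optimal.

## II. Towards an exact theory of never-stationary collapse

We use geometric units. Variables written as subscripts denote partial derivatives, and $c,C$ are positive constants independent of time and radius. On $[t_0,\infty)\times\mathbb R^3$ consider

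$$ds^2=-A^2h\,dt^2+h^{-1}dr^2+r^2d\Omega^2,\qquad h=1-\frac{2m}{r}.\tag{eq. 1}$$

Here $A$ and $h$ are smooth, positive and even in $r$, and $h(t,0)=1$, so the metric is smooth at the center. We write $B=1/h$ and $N=A\sqrt h$.

We call (eq. 1) a *never-stationary collapse* of mass $M$ if:

1- $m=M$ and $A=1$ for $r\ge R(t)$, where $R(t)\to2M$.

2- $h(t,r)\to0$ as $t\to\infty$, for every $0<r<2M$.

It is *complete* if all causal geodesics are future complete. It is *horizonless* if the outgoing radial light ray from every event reaches $r=\infty$.

Let $\rho,j,p,p_\perp$ be the density, flux, radial pressure and tangential pressure in the orthonormal frame of the observers at constant $r$. Einstein's equations give

$$4\pi r^2\rho=m_r,\qquad 4\pi r(\rho+p)=\frac{hA_r}{A},\qquad 8\pi rj=-\frac{hB_t}{A},\tag{eq. 2a}$$

$$\frac{N_r}{N}=\frac{B-1}{2r}+4\pi rBp,\tag{eq. 2b}$$

$$r^2AR_{00}=4\pi r^2A(\rho+p+2p_\perp)=\partial_r\big(r^2\sqrt h\,N_r\big)-r^2\partial_t\Big(\frac{B_t}{2A}\Big).\tag{eq. 2c}$$

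These formulas hold for any labelling of the time slices.

We abbreviate the null, weak, strong and dominant energy conditions as NEC, WEC, SEC and DEC. On radial null vectors the NEC says $\rho+p\ge2|j|$, that is,

$$A_r\ge|B_t|.\tag{eq. 3}$$

This is the familiar Raychaudhuri monotonicity of spherical collapse (see [10]), written in the coordinates of (eq. 1).

Put $\epsilon=(\rho-p)/2$. When (eq. 3) holds, the stress tensor is the sum of $\mathrm{diag}(\epsilon,-\epsilon,p_\perp,p_\perp)$ and two radial null dusts with non-negative densities $(\rho+p\pm2j)/4$. The WEC then follows from $\epsilon\ge0$ and $\epsilon+p_\perp\ge0$, and the DEC from $\epsilon\ge|p_\perp|$.

**Theorem 1 (limits).** *Consider a never-stationary collapse.*

*(a) If the NEC holds and $B/t\to w$ pointwise on $(0,2M)$, then*

$$\int_0^{2M}w\,dr\le1.\tag{eq. 4}$$

*(b) If it is complete, $\rho\ge0$, $p\ge0$, and $B/\ln t\to w$ pointwise on $(0,2M)$, then*

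$$\int_0^{2M}\frac{w}{2r}\,dr\le1.\tag{eq. 5}$$

*(c) If the WEC holds, then for every $d>0$ the DEC fails at arbitrarily late times in the region $r>2M-d$.*

*Proof.* (a) Integrating (eq. 3) gives $\int_0^\infty|B_t|\,dr\le1-A(t,0)<1$. Hence, for every $\bar r$,

$$\int_0^{\bar r}B(t,r)\,dr\le t-t_0+\int_0^{\bar r}B(t_0,r)\,dr.\tag{eq. 6}$$

Divide by $t$ and apply Fatou's lemma.

(b) Since $\rho\ge0$, we have $B\ge1$. By (eq. 2b),

$$N(t,0)\le\exp\Big(-\int_0^\infty\frac{B-1}{2r}\,dr\Big).$$

If (eq. 5) failed, Fatou's lemma would give $N(t,0)\le t^{-1-c}$ at late times. The center would then be an inextendible timelike geodesic of finite length.

(c) *See Appendix A.* ∎

Our main result is the converse. A *regular profile* is a smooth even function $w$, positive on $(0,2M]$, with $w(0)=0$ and $w''(0)>0$. This is how $B-1$ behaves at a smooth center of positive density.

**Theorem 2 (existence).** *There are complete, horizonless never-stationary collapses, free of closed trapped surfaces, of each of the following kinds.*

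*(a) For every regular profile satisfying (eq. 4), one with $B/t\to w$. It obeys the WEC everywhere, and the DEC outside a surface layer of mass $O(t^{-2})$.*

*(b) For every $0<r_0<M$, one with $t\,h\to2M$ on $[r_0,2M]$. It obeys the energy conditions in (a), and also the SEC everywhere.*

*(c) For every regular profile satisfying (eq. 5), one with $B/\ln t\to w$. In its rest frame the matter has non-negative density, zero radial pressure and non-negative tangential pressure. In particular, it obeys the WEC and the SEC.*

Thus (eq. 4) and (eq. 5) are necessary and sufficient for regular profiles, with equality allowed. In (b) the integral in (eq. 4) is at least $1-r_0/(2M)$, so the SEC does not lower the constant.

## III. Exact model

Here we prove Theorem 2(b). The second and third steps also serve for 2(a). In this section and in Appendices B and C we set $2M=1$, extend profiles smoothly and positively up to $r=3/2$, and take the initial time large.

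**The interior.** Let $\theta(r)$ be smooth and odd, concave for $r\ge0$, and equal to $1$ for $r\ge r_0$. For $r\le3/2$ define

$$ds^2=-n^2d\tau^2+a^2dr^2+r^2d\Omega^2,\tag{eq. 7a}$$

$$a^2=1+(\tau^2-1)\theta^2,\qquad n=2r+2\int_r^\infty(1-\theta)\,dx.\tag{eq. 7b}$$

The function $n$ is positive and even, since $n'=2\theta$. For $r\ge r_0$ the metric is simply $-4r^2d\tau^2+\tau^2dr^2+r^2d\Omega^2$.

Put $\nu=2\theta/n$ and $\kappa=a_r/a$. The definitions and the concavity of $\theta$ give

$$r\nu\le1,\qquad 0\le r\kappa\le\frac{r\theta'}{\theta}\le1,\qquad 0\le a_\tau\le\theta,\qquad a_{\tau\tau}=\frac{\theta^2(1-\theta^2)}{a^3}.$$

From (eq. 2),

$$X:=ra^2R_{00}=\nu\Big(2+\frac{r\theta'}{\theta}-r\kappa\Big)-\frac{r\nu^2(1-\theta^2)}{4a^2},\tag{eq. 8a}$$

$$ra^2(R_{00}+R_{11})=2(\nu+\kappa),\qquad ra^2|R_{01}|=\frac{2a_\tau}{n}\le\nu,\tag{eq. 8b}$$

$$8\pi r^2a^2\epsilon=a^2-1+r\kappa-r\nu,\qquad 8\pi r^2a^2p_\perp=r(X-\nu-\kappa).\tag{eq. 8c}$$

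Hence $\nu\le X\le3\nu$, and (eq. 8b) gives the radial NEC. By (eq. 8c), $\epsilon\ge|p_\perp|$ as soon as $a^2-1\ge3r\nu$, that is, $\tau^2-1\ge6r/(n\theta)$. The right side is bounded, so the DEC holds for large $\tau$.

For the SEC, take a causal vector $\xi=e_0+ze_1+z'e_2$. Since $R_{22}=8\pi\epsilon\ge0$,

$$ra^2\,\mathrm{Ric}(\xi,\xi)\ge X(1-z^2)+2\nu z^2-2\nu|z|\ge\nu(1-|z|)^2\ge0.$$

With the time label $T=\tau^2-1$ we have $A=na/(2\tau)$, which equals $r$ for $r\ge r_0$. So, with $w=\theta^2$, the interior obeys the DEC and

$$B=1+Tw,\qquad A(T,1)\to1,\qquad A_r=B_T\ \text{ and }\ c\le A\le C\ \text{ for }r\ge\tfrac12.\tag{eq. 9}$$

**The surface.** We now join any interior with these properties to the Schwarzschild metric.

For $r\ge1/2$ the form $A\,dT+B\,dr$ is closed, so it equals $dv$ for some function $v$. We have $cT\le v\le CT$ and $v(T,1)/T\to1$. The metric becomes

$$ds^2=-\Big(1-\frac{2m}{r}\Big)dv^2+2\,dv\,dr+r^2d\Omega^2.\tag{eq. 10}$$

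This is a generalized Vaidya metric [11]. With primes on $m$ denoting $r$-derivatives at fixed $v$, its null dust is $m_v\,dv^2/(4\pi r^2)$, and

$$\epsilon=\frac{m'}{4\pi r^2},\qquad p_\perp=-\frac{m''}{8\pi r}.$$

It therefore obeys the WEC if

$$m_v\ge0,\qquad m'\ge0,\qquad rm''\le2m',\tag{eq. 11}$$

and also the SEC if $m''\le0$.

Denote the interior functions by $\bar m$ and $\bar h$. Then $c/v\le\bar h\le C/v$, and $\bar m$ satisfies (eq. 11) by the DEC and $B_T\ge0$. For (eq. 7) we may take $v=r\tau^2$, so that $\bar m=r/2-r^2/(2v)$ and $\bar m''<0$.

Fix a smooth convex function $\chi(\zeta)$ which vanishes for $\zeta\le-1$, equals $e^{-1/(1+\zeta)}$ just above $-1$, and equals $\zeta$ for $\zeta\ge1$. Then $\chi'\ge0$ and $\chi\ge\zeta$. Also $\chi-\zeta\chi'\ge0$, because this function vanishes at $\pm1$ and has derivative $-\zeta\chi''$.

Replace $\bar m$ by a smoothed minimum of $\bar m$ and $1/2$:

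$$m=\frac12-\delta\,\chi(\zeta),\qquad\zeta=\frac{1/2-\bar m}{\delta},\qquad\delta=v^{-2}.\tag{eq. 12}$$

Differentiating,

$$m_v=\chi'\bar m_v-\delta_v(\chi-\zeta\chi'),\qquad m'=\chi'\bar m',\qquad m''=\chi'\bar m''-\frac{\chi''\,\bar m'^2}{\delta}.\tag{eq. 13}$$

So (eq. 11) is preserved, and so is $m''\le0$.

The layer $|\zeta|<1$ has mass $\delta$ and lies in $c/v\le r-1\le C/v$. Below it $m=\bar m$. Above it $m=1/2$, and we continue with this value to infinity.

Continue each slice of constant $T$ outwards from $r=1$ by $dv/dr=1/h$. This puts the whole space-time in the form (eq. 1), with $A_r=B_T\ge0$ for $r\ge1/2$.

Since $m\le\bar m$, we have $h\ge\bar h\ge c/v$. Hence $v$ changes by $O(1)$ while the slice runs from $r=1$ to a radius $1+C/T$ beyond the layer. The Schwarzschild time of the slice is therefore

$$t=v-r-\ln(r-1)=v(T,1)+O(\ln T).$$

Thus $t/T\to1$, $R(t)\to1$ and $B/t\to w$ on $(0,1]$. We also obtain $Ah\ge c/T$ for all $r\ge1$, since $A$ is non-decreasing in $r$.

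**Completeness.** Along a causal geodesic with affine parameter $\lambda$, put $E=N^2\,dT/d\lambda$. Write $dr/dT=zAh$, where $|z|\le1$. The geodesic equation for $T$ is

$$\frac{d\ln E}{dT}=\frac{N_T}{N}-\frac12hB_Tz^2.\tag{eq. 14}$$

On a bounded interval of $T$ the geodesic and its tangent therefore stay in a compact set. So $T\to\infty$ along every future-inextendible causal geodesic.

**Lemma.** *Suppose the metric is Schwarzschild outside a bounded radius and $A_r\ge B_T\ge0$. Put*

$$\psi=-\int_r^\infty\frac{A_r-B_T}{A}\,dx\le0.$$

*If $\psi_T$ is bounded above by an integrable function of $T$, and $\int^\infty\inf_r(Ahe^\psi)\,dT=\infty$, then the metric is complete and horizonless.*

*Proof.* Using $N_T/N=A_T/A-hB_T/2$ in (eq. 14),

$$\frac{d}{dT}\ln\frac{Ee^\psi}{A}=\psi_T-\frac12hB_T(1+z)^2\le\psi_T.$$

Hence $E\le CAe^{-\psi}$ and $d\lambda/dT=N^2/E\ge cAhe^\psi$, so $\lambda\to\infty$. Outgoing radial rays have $dr/dT=Ah\ge Ahe^\psi$, so $r\to\infty$. ∎

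In the present model $\psi=0$ for $r\ge r_0$. For $r\le r_0$,

$$\psi=\ln\frac{n(r)}{n(r_0)}+\ln\frac a\tau+\int_r^{r_0}\frac{2a_\tau}{n}\,dx.$$

The ratio $a/\tau$ is non-increasing in $\tau$, so $\psi_\tau\le\int_0^{r_0}2a_{\tau\tau}n^{-1}dx$. This bound is integrable in $\tau$, because $a_{\tau\tau}\ge0$ and $a_\tau\le1$. Moreover $Ahe^\psi\ge c/T$ everywhere. The Lemma applies.

Finally, coordinate light speeds are bounded on bounded time intervals, so the slices are non-compact Cauchy surfaces. Penrose's theorem [1], the NEC and completeness then exclude closed trapped surfaces of any shape. This last argument applies to all three parts of Theorem 2.

This proves Theorem 2(b). For 2(a), *see Appendix B*. For 2(c), *see Appendix C*.

## IV. Discussion

1- The metric of [2] has $A=1$ and $B_t>0$. By (eq. 3), it violates the NEC throughout the star, and by (eq. 6) no other choice of $A$ can repair it. Its qualitative picture nevertheless survives, with $e^{-t/r}$ replaced by $2M/t$.

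2- The shells of [2] enclose a constant mass as they move. This means that no work is done across them, so the radial pressure vanishes in their rest frame. For such matter with positive density, $p\ge0$. Theorems 1(b) and 2(c) therefore give the fastest complete collapse under that hypothesis, and its rate is logarithmic.

3- Inequality (eq. 6) needs only $A\to1$ at infinity, so it also covers radiating bodies. It bounds the time needed to form an interior from a dilute star without violating the NEC. To leading order:

| Interior | $h$ | Lower bound on formation time |
|---|---|---|
| Thermal profile [2] | $8\alpha/r^2$ | $M^3/(3\alpha)$ |
| Kawai–Matsuo–Yokokura [6] | $2\sigma/r^2$ | $(2M)^3/(6\sigma)$ |
| Frozen star [7] | $\varepsilon^2$ | $2M/\varepsilon^2$ |

The first entry equals the whole evaporation time under the law $dM/dt=-\alpha/M^2$ assumed in [2]. The second is half the evaporation time in [6].

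4- Our stress tensors are obtained from the metrics, and we assert neither an equation of state nor stability. The solutions describe late times, and their central density grows without bound over an infinite proper time. Under the SEC we have found the sharp constant, but have not classified the profiles. Quantum fields which violate the NEC are outside the scope of the bounds.

## V. Conclusions

Never-stationary collapse exists as a smooth, complete and horizonless solution of Einstein's equations obeying the weak and strong energy conditions. Its fastest rate is $1/t$ when radial tension is allowed and $1/\ln t$ when it is not. In each case one sharp integral inequality decides which regular profiles occur. The dominant energy condition must fail near the surface, and it can hold everywhere else.

## VI. Appendices

*Appendix A:*

**Failure of the dominant energy condition near the surface**

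We use a localized, time-dependent form of the Tolman mass identity, whose static form underlies Andréasson's compactness bound [12].

We may assume $d<M/4$. Suppose that the DEC holds for $r>r_1=2M-d$ at all late times. Let $\phi(r)$ be smooth and non-decreasing, with $\phi=0$ for $r\le r_1$ and $\phi=1$ for $r\ge2M-d/2$. Define

$$V(t)=\int_0^{3M}\phi\,r^2\frac{B_t}{2A}\,dr.$$

At late times $r^2\sqrt hN_r=M$ at $r=3M$. Hence (eq. 2c) gives

$$\frac{dV}{dt}=M-\int\phi'r^2\sqrt h\,N_r\,dr-\int\phi\,r^2AR_{00}\,dr.\tag{eq. A1}$$

Since $2\sqrt hN_r=hA_r+(Ah)_r$, the first integral equals

$$\frac12\int h\,\big[\phi'r^2A_r-(\phi'r^2)'A\big]\,dr.$$

By (eq. 3), $A_r\ge0$, $A\le1$ and $\int A_r\,dr\le1$. By the WEC, $m$ is monotone in $r$, so its pointwise convergence to $r/2$ is uniform on the support of $\phi'$. Thus $h\to0$ uniformly there, and the first integral tends to zero.

The DEC gives $r^2R_{00}\le4m_r$. The second integral is therefore at most $4(M-m(t,r_1))$, which tends to $2d<M/2$. So $dV/dt\ge M/2$ at late times.

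On the other hand, (eq. 3) gives

$$V\le\frac{9M^2}{2}\ln\frac1{A(t,r_1)}.\tag{eq. A2}$$

Consequently $A(t,r_1)\le Ce^{-t/(9M)}$. By (eq. 3) again, $\int_0^{r_1}|B_t|\,dr\le A(t,r_1)$, so $\int_0^{r_1}B\,dr$ stays bounded. By Fatou's lemma this contradicts $h\to0$. ∎

*Appendix B:*

**Collapse with an arbitrary profile at the rate $1/t$**

Let $w$ be a regular profile with $\int_0^1w\,dr\le1$. Let $0\le\eta\le1$ be smooth, equal to $1$ near $0$ and to $0$ for $r\ge1/2$. With $q=1/\ln T$, define on $r\le3/2$

$$B=1+Tw,\qquad A=1-\int_0^1w\,dx+q+\int_0^r x\sqrt{(w/x)^2+q^2\eta}\;dx.\tag{eq. B1}$$

The last integrand is smooth and odd, so $A$ is smooth and even. Both (eq. 3) and (eq. 9) hold.

We have $cr^2\le w\le Cr^2$ and $|w'|\le Cr$. Near the center, $A_{rr}=(ww'+q^2r)/A_r$ lies between $0$ and $w'+q$. Elsewhere it is bounded. Thus

$$A\ge q,\qquad 0\le A_r\le Cr,\qquad -Cr^2\le A_{rr}\le C,\qquad B\le CT,$$

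$$0\le A_r-w\le Cq^2,\qquad 0\le\partial_qA_r\le Cq,\qquad |A_T|\le C/T.\tag{eq. B2}$$

From (eq. 2),

$$8\pi(\epsilon+p_\perp)=\frac{T}{B^2}\Big[\frac{w}{r^2}-\frac{w''}{2}+\frac{Tw^2}{r^2}+\frac{Tw'^2}{B}\Big]+Y,\tag{eq. B3}$$

$$8\pi(\epsilon-p_\perp)=\frac{T}{B^2}\Big[\frac{wB}{r^2}+\frac{2w'}{r}+\frac{w''}{2}-\frac{Tw'^2}{B}\Big]-Y-\frac{2hA_r}{rA},\tag{eq. B4}$$

where

$$Y=\frac{hA_{rr}}{A}+\frac{3h_rA_r}{2A}+\frac{wA_T}{2A^3}.$$

Since $h_r=-Tw'/B^2$, (eq. B2) implies

$$Y\ge-\frac{C\,Tr^2}{q^3B^2},\qquad |Y|+\frac{2hA_r}{rA}\le\frac{C}{q^3B}.\tag{eq. B5}$$

In (eq. B3), $w/r^2-w''/2=O(r^2)$. The bracket is therefore at least $cTr^2$ for large $T$.

In (eq. B4), $Tw'^2/B\le w'^2/w$. The function $2w'/r+w''/2-w'^2/w$ tends to $w''(0)/2>0$ at the center, so it is at least $-Cr^2\ge-CB/T$. This bracket is therefore at least $cB$.

Because $Tq^3\to\infty$, both brackets dominate the errors in (eq. B5). Hence $\epsilon\ge|p_\perp|$, and the interior obeys the DEC. Attach the surface as in Section III.

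Finally, (eq. B2) gives $|\psi|\le Cq$ and $|\psi_T|\le C|q_T|$, and the latter is integrable. Also $Ahe^\psi\ge c/(T\ln T)$, whose integral diverges. The Lemma completes the proof of Theorem 2(a). ∎

*Appendix C:*

**Collapse with zero radial pressure at the rate $1/\ln t$**

Let $w$ be a regular profile satisfying (eq. 5). Put $k(r)=\int_r^1w\,dx/(2x)$ for $r\le1$, and $k=0$ for $r\ge1$. Then $0\le k\le1$. Introduce a parameter $s$ by

$$\frac{ds}{dt}=\omega:=e^{-s-s^{2/3}},$$

so that $s/\ln t\to1$. The term $s^{2/3}$ is what permits equality in (eq. 5).

*The mass function.* Set $\bar m=rsw/[2(1+sw)]$, and define $m$ by (eq. 12) with $\delta=s^{-2}$. For large $s$,

$$2\bar m_r=\frac{s(w+rw'+sw^2)}{(1+sw)^2},\qquad w+rw'+sw^2\ge cr^2.$$

The body is a ball of radius $R$, with $c/s\le R-1\le C/s$. We have $B=1+sw$ for $r\le1$, and $B\le Cs$ throughout the body. As in (eq. 13), $m_r\ge0$, $m_s\ge0$ and

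$$y:=\frac{m_s}{m_r}=\frac{\bar m_s-\delta_s(\chi/\chi'-\zeta)}{\bar m_r}.\tag{eq. C1}$$

Near $\zeta=-1$ we have $\chi/\chi'=(1+\zeta)^2$, so $y$ is smooth up to the surface.

Call a smooth even function on the body *tame* if it and each of its $(s,r)$-derivatives are bounded by powers of $s$. Call it *negligible* if they all decay faster than every power of $s$. The formulas above show that $B$, $h$, $m_r/r^2$ and $y/r$ are tame.

*The lapse.* The static Florides solution [5] with this mass function has

$$\ln A_0=-\int_r^\infty\frac{m_rB}{x}\,dx,\qquad \ln N_0=-\int_r^\infty\frac{B-1}{2x}\,dx.$$

Split the second integral at $1$ and at $R$, and use $B_s\ge0$. This gives, for all $r$,

$$N_0^2\ge\frac cs\,e^{-2sk(r)},\qquad \partial_s\ln N_0\le-k(r).\tag{eq. C2}$$

Since $A_0\ge N_0$ and $k\le1$, we have $\omega/A_0\le C\sqrt s\,e^{-s^{2/3}}$. The logarithm of $\omega/A_0$ is tame, so $\omega/A_0$ is negligible. Define

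$$A^2=A_0^2\Big[1-\int_r^\infty\frac{2m_rB^3y^2}{x}\,\frac{\omega^2}{A_0^2}\,dx\Big],\qquad U=-\frac{\omega By}{A}.\tag{eq. C3}$$

Then $A$ is smooth and even, and equals $1$ outside the body. Both $A/A_0-1$ and $U/r$ are negligible.

*The matter.* Differentiating (eq. C3) gives $A_r/A=m_rB(1+U^2)/r$. By (eq. 2a), $p=\rho U^2$ and $j=\rho U$. The radial block of the stress tensor is thus exactly $\varrho\,u\otimes u$, where

$$\varrho=\rho(1-U^2)\ge0,\qquad u=\gamma(e_0+Ue_1),\qquad\gamma=(1-U^2)^{-1/2}.$$

So the radial pressure vanishes in the rest frame.

Let $\mathfrak a$ be the outward proper acceleration of $u$. It equals the divergence, in the $(t,r)$ plane, of the unit vector $\gamma(Ue_0+e_1)$. Projecting the conservation law on that vector, we obtain

$$\frac{2\gamma\sqrt h}{r}\,p_\perp=\varrho\,\mathfrak a,\qquad A\,\mathfrak a=\partial_r(N\gamma)+\partial_t\big(\sqrt B\,\gamma U\big).\tag{eq. C4}$$

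By (eq. 2b) and $p\ge0$, the term $\gamma N_r/A$ in $\mathfrak a$ is at least $m/r^2\ge cr$. The remaining terms are

$$\sqrt h\,\gamma^3UU_r+\frac{\omega}{A}\,\partial_s\big(\sqrt B\,\gamma U\big),$$

which is $r$ times a negligible function. Hence $p_\perp\ge0$ for large $s$.

*Absence of a horizon.* Outgoing radial rays satisfy $dr/ds=Ah/\omega\ge s^{-C}e^{s^{2/3}}$, so they reach infinity.

*Completeness.* Along a causal geodesic starting at $s_0$, put

$$K(s)=\int_{s_0}^s\big(1-k(r(s'))\big)\,ds'.$$

Then $K\ge0$ and $0\le K'\le1$. Use (eq. 14) with the time $t$. Since $B_s\ge0$ and $N/N_0-1$ is negligible, (eq. C2) gives $E\le Ce^{K-s}$. Therefore

$$\frac{d\lambda}{ds}=\frac{N^2}{\omega E}\ge\frac cs\exp\big(2sK'-K+s^{2/3}\big).\tag{eq. C5}$$

Suppose the geodesic had finite affine length. Then the set $Z$ on which $2sK'-K>-s^{2/3}/2$ would have finite measure. Now

$$\Big(\frac K{\sqrt s}\Big)'=\frac{2sK'-K}{2s^{3/2}}$$

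is at most $1$ on $Z$, and at most $-s^{-5/6}/4$ off $Z$. Integration gives $K/\sqrt s\to-\infty$, which contradicts $K\ge0$. This proves Theorem 2(c). ∎
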